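\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\irt}{\int_{\RT}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[K-G-M system: exponentially many standing waves]{Exponentially many positive standing waves\\ for the Klein-Gordon-Maxwell system,\\ up to the limit case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J47, 35B09, 35Q60}
\keywords{Klein-Gordon-Maxwell system, standing waves, multi-peak solutions}

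\begin{document}

\begin{abstract}
We count the positive finite energy standing waves of the electrostatic Klein-Gordon-Maxwell system in $\RT$. For every exponent $2<p<6$, every coupling constant and every frequency $0<\omega\le m$, the limit case $\omega=m$ included, we prove that for all large $k$ there are at least $2^{ck}$ pairwise non-congruent positive solutions with exactly $k$ peaks, where $c>0$ is an absolute constant. Hence the number of positive solutions grows at least exponentially with the energy.
\end{abstract}
\maketitle

\section{Introduction}

We study the electrostatic Klein-Gordon-Maxwell system of Benci and Fortunato \cite{BF},
\begin{equation}\label{kgm}
\left\{
\begin{array}{ll}
-\Delta u+[m^2-(\omega-e\phi)^2]u=u^{p-1} & \hbox{in }\RT,\\
-\Delta\phi=e(\omega-e\phi)u^2 & \hbox{in }\RT,\\
u>0,\ \phi>0 & \hbox{in }\RT,
\end{array}
\right.
\end{equation}
where $m,e,\omega>0$ and $p>1$. A solution describes a standing wave $u(x)\ex^{-i\omega t}$ in equilibrium with its own electric field $-\n\phi$. The frequency has a meaning only once the gauge is fixed, and this is done by the fall-off condition
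\begin{equation}\label{FO}\tag{$\mathcal{FO}$}
\lim_{|x|\to\infty}\phi(x)=0.
\end{equation}
The energy and the charge of the wave are
\begin{align*}
\mathcal E&=\frac12\irt\Big[|\n u|^2+|\n\phi|^2+m^2u^2+(\omega-e\phi)^2u^2-\frac2pu^p\Big]dx,\\
\mathcal Q&=e\irt(e\phi-\omega)u^2\,dx.
\end{align*}
By a {\it finite energy solution} we mean a solution in $C^2(\RT)\times C^2(\RT)$ which satisfies \eqref{FO}, with $u\in H^1(\RT)\cap L^p(\RT)$ and $\phi\in\mathcal D^{1,2}(\RT)$. Both $\mathcal E$ and $\mathcal Q$ are then finite. Two solutions are {\it congruent} if an isometry of $\RT$ carries one to the other.

For $\omega<m$, radial solutions were found by variational methods in \cite{BF,DM,APP}, for $3\le p<6$ and, under a further restriction on $\omega/m$, for $2<p<3$. For $4<p<6$, \cite{BF} gives infinitely many radial solutions of the two equations, with no information on the sign of $u$. In the opposite direction, if $\omega\le m$ there is no finite energy solution for $p\le2$ or $p\ge6$, see \cite{DM2}.

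In the limit case $\omega=m$ the system becomes
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{
\begin{array}{ll}
-\Delta u+e(2\omega-e\phi)\phi u=u^{p-1} & \hbox{in }\RT,\\
-\Delta\phi=e(\omega-e\phi)u^2 & \hbox{in }\RT,\\
u>0,\ \phi>0 & \hbox{in }\RT.
\end{array}
\right.
\end{equation}
Here the coefficient of $u$ vanishes at infinity, and the finiteness of the energy is a real issue. After a first study in \cite{APP} with a different nonlinearity, Azzollini proved the following result, by approximation with radial solutions.

\begin{theorem}[\cite{A}]\label{th:known}
If $3<p<6$, then \eqref{P} has a finite energy solution.
\end{theorem}

We ask how many solutions there are. Without the electric field, the equation $-\Delta u+u=u^{p-1}$ has exactly one positive solution in $H^1(\RT)$ up to translations \cite{GNN,K}; we call $U$ the radial one. Our main result shows that any nonzero coupling produces exponentially many.

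\begin{theorem}\label{main}
There is an absolute constant $c_*>0$ with the following property. Let $2<p<6$, $e>0$ and $0<\omega\le m$. For every sufficiently large integer $k$, system \eqref{kgm}, and in particular problem \eqref{P}, has at least $2^{c_*k}$ pairwise non-congruent finite energy solutions for which $u$ has exactly $k$ local maximum points. Uniformly over these solutions, as $k\to\infty$,
\begin{equation}\label{eq:en}
\mathcal E=k(\mathcal E_0+o(1)),\qquad \mathcal E_0=m^{\frac{6-p}{p-2}}\Big(\frac12-\frac1p\Big)\irt U^p\,dx.
\end{equation}
\end{theorem}

Let $\mathcal N(E)\in[0,\infty]$ be the number of congruence classes of finite energy solutions with $\mathcal E\le E$. Together with \cite{DM2}, Theorem \ref{main} gives a dichotomy for all $e>0$ and $0<\omega\le m$:
\[
\liminf_{E\to\infty}\frac{\log\mathcal N(E)}{E}>0\quad\hbox{if }2<p<6,\qquad \mathcal N\equiv0\quad\hbox{otherwise}.
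\]
So the range of exponents is optimal. We do not prove an upper bound for $\mathcal N(E)$. Also, all our solutions have two planes of symmetry, and we do not know whether solutions without symmetries exist.

Most of the peaks of our solutions lie on a long straight chain. At an arbitrary subset of a fixed arithmetic progression of sites, the chain carries two further peaks, one on each side. The choice of this subset accounts for the exponential count. The mechanism is the following. The Coulomb potential of a line diverges logarithmically, so a long chain behaves almost as a conductor, and $e\phi$ is close to $\omega$ along it, however small $e$ is. Thus each peak feels the full mass $m^2$, even when $\omega=m$, and carries a very small charge. The weak Coulomb repulsion can then balance the attraction due to the tails of the peaks. This happens at distances of order $\log\log k$.

The use of the number of peaks as a large parameter is due to Wei and Yan \cite{WY}, and it was applied to Schr\"odinger-Poisson systems with nonconstant coefficients in \cite{dPV}. These papers find one polygonal solution for each large $k$. Linear estimates in weighted sup norms, uniform in the number of peaks, go back to \cite{LNW}, see also \cite{AW}. Coulomb repulsion is used in \cite{RV} to build semiclassical clusters in a potential well, and balanced chains of peaks are used in \cite{AMPW} to build sign-changing solutions of the scalar equation. Here there is neither a small parameter nor an external potential. The two main steps are an estimate of the charges along the chain (Proposition \ref{pr:charge}) and a decomposition of the reduced equations into pair forces which are exactly antisymmetric (Proposition \ref{pr:force}). The antisymmetry prevents errors from accumulating along the chain.

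Section \ref{sec:pre} describes the configurations and contains the estimates for the potential and for the linearized equation. In Section \ref{sec:main} we balance the forces and prove Theorem \ref{main}.

Throughout, $p,e,\omega,m$ are fixed as in Theorem \ref{main} and $k$ is large. Positive constants $c,C$ depend only on $p,e,\omega,m$, unless a subscript $k$ appears. Limits and symbols $o(1)$ refer to $k\to\infty$ and are uniform in all the other data. We write $\jb x=(1+|x|^2)^{1/2}$, $\Gamma(x)=1/(4\pi|x|)$ and $G(x)=\ex^{-|x|}\Gamma(x)$. The canonical basis of $\RT$ is $\be_1,\be_2,\be_3$.

\section{Preliminary results}\label{sec:pre}

Writing the unknowns of \eqref{kgm} as $m^{2/(p-2)}u(mx)$ and $\frac\omega e\Phi(mx)$, we obtain
\begin{equation}\label{eq:sys}
-\Delta u+\big(1-\theta(1-\Phi)^2\big)u=u^{p-1},\qquad -\Delta\Phi=\gamma(1-\Phi)u^2,
\end{equation}
with $\theta=\omega^2/m^2\in(0,1]$ and $\gamma=e^2m^{2(4-p)/(p-2)}>0$.

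We use the following classical facts, for which see \cite{GNN,K,NT}.
\begin{itemize}
\item[1.] $U'(r)<0$ for $r>0$, $U''(0)<0$, and $U+|U'|\le C\ex^{-r}$.
\item[2.] The kernel of $-\Delta+1-(p-1)U^{p-2}$ in $H^1(\RT)$ is spanned by $\partial_1U,\partial_2U,\partial_3U$.
\end{itemize}
The maximum principle is used in this form: if $b\ge0$, $-\Delta v+bv\ge0$ in an open set, $v\ge0$ on its boundary and $\liminf v\ge0$ at infinity, then $v\ge0$ in that set.

We fix three absolute constants, whose values matter only in Proposition \ref{pr:balance}. Set
\begin{equation}\label{eq:delta}
\delta_0=\min_{s,d\in[1,30]}sd\left[\big(s^2+(d-\tfrac14)^2\big)^{-\frac32}-\big(s^2+(d+\tfrac14)^2\big)^{-\frac32}\right]>0
\end{equation}
and $\eps_0=\min\{10^{-4},\delta_0/62\}$, and let $K$ be the least integer with $200/\sqrt K\le\eps_0$.

Given $k$, choose any set
\begin{equation}\label{eq:J}
J\subset\{K,2K,\dots,\lfloor k/(2K)\rfloor K\},
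\end{equation}
and put
\[
n=k-2|J|\ge\tfrac34k,\qquad D=\tfrac18\log\log k.
\]
Let $\mathcal B$ be the box of parameters
\[
d_j\in[D,30D]\quad(1\le j<n),\qquad s_j\in[D,30D],\quad t_j\in[-D/4,D/4]\quad(j\in J).
\]
A point of $\mathcal B$ determines the heights $z_1=0$, $z_{j+1}=z_j+d_j$, and the {\it axial} and {\it lateral} points
\[
\xi_j=z_j\be_3\quad(1\le j\le n),\qquad \eta_j^\pm=\xi_j+t_j\be_3\pm s_j\be_1\quad(j\in J).
\]
The $j$-th {\it layer} is $X_j=\{\xi_j,\eta_j^+,\eta_j^-\}$ if $j\in J$, and $X_j=\{\xi_j\}$ otherwise. The set $X=\bigcup_jX_j$ has $k$ points, at mutual distance at least $D$. Each layer has diameter at most $60D$, and
\begin{equation}\label{eq:geo}
\tfrac12(l-i)D\le(b-a)\cdot\be_3\le|a-b|\le100(l-i)D\qquad(a\in X_i,\ b\in X_l,\ i<l).
\end{equation}
We set $\rho(x)=\operatorname{dist}(x,X)$ and $\Omega_a=\{x:|x-a|=\rho(x)\}$ for $a\in X$.

Let $\sigma=\min\{1,p-2\}$, $N=41+2/\sigma$ and
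\[
W(x)=\sum_{a\in X}U(x-a),\qquad w(x)=\sum_{a\in X}\jb{x-a}^{-N}.
\]
If $x\in\Omega_a$, then $|x-b|\ge\max\{\rho(x),|a-b|/2\}$ for all $b\in X$. By \eqref{eq:geo} and a direct computation of the Laplacian,
\begin{equation}\label{eq:w}
\jb\rho^{-N}\le w\le C\jb\rho^{1-N},\quad w^\sigma\le\frac C{\jb\rho^2},\quad \Delta w\le\frac{N^2w}{\jb\rho^2},\quad \sum_{b\in X}\frac1{\jb{x-b}}\le C\log k.
\end{equation}
Since $U(x)\le C\jb x^{-N-2}$, we also have
\begin{equation}\label{eq:W}
W\le C\jb\rho^{-2}w\ \hbox{ in }\RT,\qquad W-U(\cdot-a)\le CD^{-2}w\ \hbox{ in }\Omega_a.
\end{equation}

We call a continuous function $u$ {\it admissible} if $|u-W|\le w/D$. In this case $|u|\le Cw$, and $u(a+\cdot)\to U$ locally uniformly for $a\in X$. In particular $u\ge U(1)/2$ in $\{\rho\le1\}$.

For a continuous $u=O(|x|^{-N})$, the second equation in \eqref{eq:sys} has a unique solution $\Phi=\Phi_u$ vanishing at infinity, and $0\le\Phi<1$. This is a standard consequence of the Lax-Milgram theorem in $\mathcal D^{1,2}(\RT)$ and of the weak and strong maximum principles. We write
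\[
\Psi=1-\Phi,\qquad V=1-\theta\Psi^2,\qquad \mu=\gamma\Psi u^2,\qquad q_a=\int_{\Omega_a}\mu\,dx.
\]
Thus $\Phi=\Gamma*\mu$, and $q_a$ is the charge of the peak at $a$. The central estimate of this section is the following.

\begin{proposition}\label{pr:charge}
Let $u$ be admissible and let $a\ne b$ be points of $X$. Then
\begin{itemize}
\item[(i)] $\Psi(x)\le Cq_a(1+|x-a|/D)^{1/2}$ for all $x\in\RT$;
\item[(ii)] $q_b\le q_a\big(1+o(1)(|a-b|/D)^{1/2}\big)$;
\item[(iii)] $\ex^{-13D}\le q_a\le\ex^{-3D}$;
\item[(iv)] $\sum_{b'\in X\setminus\{a\}}q_{b'}/|a-b'|\le C$.
\end{itemize}
Moreover
\begin{equation}\label{eq:V}
\frac1{2\jb\rho}\le V\le1,\qquad 1-V\le\ex^{-2D}\jb\rho.
\end{equation}
\end{proposition}

We need three lemmas, in which $u$ is admissible. We will use the elementary bounds
\begin{equation}\label{eq:conv}
\Gamma*\jb\cdot^{-4}\le C\jb\cdot^{-1},\qquad |\n\Gamma|*\jb\cdot^{-4}\le C\jb\cdot^{-2}.
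\end{equation}

\begin{lemma}\label{le:slow}
Statements {\rm(i)} and {\rm(ii)} hold, and $\Psi\ge cq_a$ in $B_1(a)$.
\end{lemma}

\begin{proof}
For $b\in X$ let $\Phi_b=\Gamma*(\mu\mathbf 1_{\Omega_b})$. Fix $a$ and put
\[
\psi_a=1-\sum_{b\ne a}\Phi_b(a)>0,\qquad M=\sup_{x\in\RT}\frac{\Psi(x)}{(1+|x-a|/D)^{1/2}}\le1.
\]
For $b\ne a$ write $\ell_b=|a-b|/D\ge1$. In $\Omega_b$ we have $\mu(y)\le CM\ell_b^{1/2}\jb{y-b}^{-4}$. Hence, by \eqref{eq:conv},
\begin{equation}\label{eq:Phib}
0\le\Phi_b(x)\le\frac{CM\ell_b^{1/2}}{\jb{x-b}},\qquad |\n\Phi_b(x)|\le\frac{CM\ell_b^{1/2}}{\jb{x-b}^2}.
\end{equation}
Let $\ell=|x-a|/D$. We use the first bound when $\ell_b\le2\ell$ and the second when $\ell_b>2\ell$. Since $\ell_b$ is comparable to $1+|l-i|$ for $a\in X_i$, $b\in X_l$, we get
\begin{equation}\label{eq:osc}
\sum_{b\ne a}\big(\Phi_b(a)-\Phi_b(x)\big)_+\le\frac{CM}D\Big(\sum_{\ell_b\le2\ell}\ell_b^{-1/2}+\ell\sum_{\ell_b>2\ell}\ell_b^{-3/2}\Big)\le\frac{CM}D\ell^{1/2}.
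\end{equation}
It follows that $\Psi(x)\le\psi_a+CMD^{-1}\ell^{1/2}$. So $M\le\psi_a+CM/D$, and therefore $M\le2\psi_a$. Using \eqref{eq:Phib}, and \eqref{eq:osc} with $x=b$, we also obtain
\begin{equation}\label{eq:psi}
\psi_b-\psi_a\le\Phi_b(a)+\sum_{b'\ne a,b}\big(\Phi_{b'}(a)-\Phi_{b'}(b)\big)\le\frac{C\psi_a}D\ell_b^{1/2}.
\end{equation}

It remains to compare $\psi_a$ with $q_a$. The function $h=\Psi(a+\cdot)/\psi_a$ satisfies $0\le h\le2(1+|x|)^{1/2}$, and its Laplacian is locally bounded, uniformly in $k$. By the gradient bound in \eqref{eq:Phib},
\[
h(x)+\Phi_a(a+x)/\psi_a=1+O(|x|/D^2)\qquad\hbox{for }|x|\le D/2.
\]
Along any sequence with $k\to\infty$, a subsequence of the functions $h$ converges locally uniformly. By dominated convergence the limit $h_0$ solves $h_0+\gamma\Gamma*(U^2h_0)=1$. Hence $h_0=1-\Phi_U>0$, whatever the sequence. Consequently $h\to h_0$ locally uniformly and
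\[
q_a/\psi_a\to\gamma\irt U^2h_0\,dx>0.
\]
Together with $M\le2\psi_a$ and \eqref{eq:psi}, this proves the three claims.
\end{proof}

The next lemma shows that the chain is almost a conductor, up to its ends.

\begin{lemma}\label{le:upper}
For $1\le i\le n$ we have $\Psi(\xi_i)\le CD\ex^{-4D}$.
\end{lemma}

\begin{proof}
Since $z_n-z_1\ge2k$, after a translation and possibly a reflection we may assume in this proof that $z_i=0$ and $L:=z_n\ge k$. For $y,z\in[0,L]$ put
\[
f(y)=\frac1{\sqrt{\log(3+y)}}\le1,\qquad F(y)=2\sqrt{\log(3+y)},\qquad I(z)=\int_0^L\frac{f(y)\,dy}{3+|y-z|}.
\]
As $F'=f/(3+y)$, we have $I(0)=F(L)-F(0)$. We claim that $I(z)\le F(L)+2$. The region $y\le z/2$ contributes at most $1$. The region $z/2\le y\le2z$ contributes at most
\[
2f(z/2)\log(1+z/3)\le F(z/2)\le F(z).
\]
For $y\ge2z$ we have $(3+y-z)^{-1}\le(3+y)^{-1}+2z/y^2$, so this region contributes at most $F(L)-F(z)+1$. The claim follows.

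For $i\le j<n$, spread the mass $\int_{z_j}^{z_{j+1}}f\,dy\le30D$ uniformly on $B_1(\xi_j)$. Let $\tilde\mu$ be the resulting density and $Y=|x|^{-1}*\tilde\mu$. Then $0\le-\Delta Y\le90D$. Moreover $Y=I(z_l)+O(D)$ in $B_1(\xi_l)$ for $l\ge i$. Indeed, the contributions of $B_1(\xi_j)$ to $Y$ and of $[z_j,z_{j+1}]$ to $I(z_l)$ are both $O(D)$ when $|j-l|\le1$, and they differ by $O(|j-l|^{-2})$ otherwise. Since $Y$ is harmonic outside these balls, there is $C_1$ such that
\[
Y\le F(L)+C_1D\ \hbox{ in }\RT,\qquad Y(\xi_i)\ge F(L)-C_1D.
\]
Define $C_2$ by $\gamma(U(1)/2)^2(C_2-C_1)=90$, and let $\underline\Phi=Y/(F(L)+C_2D)$. Then
\[
-\Delta\underline\Phi\le\gamma u^2(1-\underline\Phi)\quad\hbox{in }\RT.
\]
By the maximum principle $\Phi\ge\underline\Phi$, so $\Psi(\xi_i)\le(C_1+C_2)D/F(L)$. Finally $F(L)\ge\sqrt{\log k}=\ex^{4D}$.
\end{proof}

\begin{lemma}\label{le:lower}
Let $\tau=\log k=\ex^{8D}$. Then $\Psi\ge1/(4\tau)$ at all points at distance $100\tau$ from the axis $\R\be_3$.
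\end{lemma}

\begin{proof}
Write $\Phi=\Phi'+\Phi''$, where $\Phi'=\Gamma*(\mu\mathbf 1_{\{\rho\le\tau\}})$. In $\{\rho>\tau\}$ we have $\mu\le C\tau^{-3}\jb\rho^{-4}$, so $\Phi''\le C\tau^{-2}$ by \eqref{eq:conv} and \eqref{eq:w}.

Let $L=z_n$, so that $k\le L\le k^2$, and consider the superharmonic function
\[
Y(x)=\int_{-L}^{2L}\frac{dy}{|x-y\be_3|}.
\]
A point of $\{\rho\le\tau\}$ is within distance $2\tau$ of the axis and satisfies $-L/2\le x_3\le3L/2$. At such a point
\[
Y\ge2\int_0^{L/2}\frac{dy}{2\tau+y}\ge2\log\frac L{4\tau}=:Y_0.
\]
Now $\Phi'\le1$, and $\Phi'$ is harmonic in $\{\rho>\tau\}$ and vanishes at infinity. Hence $\Phi'\le Y/Y_0$ in $\RT$. At distance $100\tau$ from the axis,
\[
Y\le2\int_0^{3L/2}\frac{dy}{\max\{100\tau,y\}}=2+2\log\frac{3L}{200\tau}\le Y_0-2.
\]
Since $Y_0\le4\tau$, at these points $\Psi\ge1/(2\tau)-C\tau^{-2}\ge1/(4\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:charge}]
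Lemma \ref{le:slow} contains (i) and (ii). Together with Lemma \ref{le:upper} it gives $q_a\le CD\ex^{-4D}$ for axial points, and then for lateral points by (ii). By (i) and Lemma \ref{le:lower}, $q_a\ge c\tau^{-3/2}=c\ex^{-12D}$. This proves (iii). Statement (iv) follows from $\Phi(a)\le1$, because $\int_{B_1(b)}\mu\,dx\ge cq_b$.

By (i) and (iii), $\Psi\le C\ex^{-3D}\jb\rho^{1/2}$, which gives the last inequality in \eqref{eq:V}. It also gives $\Phi\ge1/2$ in $\{\rho\le1\}$. As $\Phi$ is superharmonic, $\Phi(x)\ge\frac12\min\{1,|x-a|^{-1}\}$ for each $a\in X$. Since $V\ge1-\Psi=\Phi$, \eqref{eq:V} follows.
\end{proof}

We end the section with the linear theory. The lower bound in \eqref{eq:V} replaces the mass which is missing at infinity. Fix a radial function $\chi\in C_0^\infty(B_1(0))$ with $\chi\ge0$, $\chi\not\equiv0$, and let $Z=\chi\n U$. Then $\irt Z\otimes\n U\,dx=c_0\,\mathrm{Id}$ with $c_0>0$. For continuous functions we set
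\[
\|v\|_*=\sup\frac{|v|}w,\qquad \|f\|_{**}=\sup\frac{\jb\rho|f|}w.
\]

\begin{proposition}\label{pr:lin}
Let $V$ be a continuous function satisfying \eqref{eq:V}, and let $\|f\|_{**}<\infty$. There are a unique $v$ with $\|v\|_*<\infty$ and unique vectors $\lambda_a\in\RT$, $a\in X$, such that
\begin{equation}\label{eq:lin}
\begin{cases}
-\Delta v+Vv-(p-1)W^{p-2}v=f+\sum_{a\in X}\lambda_a\cdot Z(\cdot-a),\\[1mm]
\irt v(x)Z(x-a)\,dx=0\quad\hbox{for all }a\in X.
\end{cases}
\end{equation}
Moreover $\|v\|_*+\max_a|\lambda_a|\le C\|f\|_{**}$.
\end{proposition}

\begin{proof}
Suppose that the estimate fails. Then, along a sequence $k\to\infty$, there are solutions with $\|v\|_*+\max_a|\lambda_a|=1$ and $\|f\|_{**}\to0$. Choose any $a\in X$ for each term of the sequence. By \eqref{eq:w}, \eqref{eq:V} and elliptic estimates, up to a subsequence $\lambda_a\to\lambda$ and $v(a+\cdot)\to v_0$ locally uniformly, where $|v_0|\le C\jb x^{1-N}$ and
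\[
-\Delta v_0+v_0-(p-1)U^{p-2}v_0=\lambda\cdot Z,\qquad\irt v_0Z\,dx=0.
\]
In particular $v_0\in H^2(\RT)$. Testing with $\n U$ gives $\lambda=0$, and then $v_0=0$ by the description of the kernel. As $a$ was arbitrary,
\[
\max_a|\lambda_a|+\sup_{\rho\le\rho_0}|v|\to0\qquad\hbox{for every fixed }\rho_0.
\]
By \eqref{eq:w}, \eqref{eq:W} and \eqref{eq:V} we can fix $\rho_0\ge1$ so that, in $\{\rho>\rho_0\}$,
\[
V-(p-1)W^{p-2}\ge0,\qquad -\Delta w+\big(V-(p-1)W^{p-2}\big)w\ge\frac w{4\jb\rho}.
\]
The maximum principle yields $\|v\|_*\le4\|f\|_{**}+C\sup_{\rho\le\rho_0}|v|\to0$, a contradiction.

To prove existence we fix $k$. Then $w$ is comparable to $\jb x^{-N}$, $\jb\rho$ is comparable to $\jb x$, and $V\ge c_k\jb x^{-1}$. For $\ell>0$ and $R$ large, $\bar w=(R^2+|x|^2)^{-\ell/2}$ satisfies $-\Delta\bar w+V\bar w\ge\frac12V\bar w$ in $\RT$. Solving on balls and using this barrier, we see that $\mathcal S=(-\Delta+V)^{-1}$ maps functions bounded by $\jb x^{-\ell-1}$ to functions bounded by $C_{k,\ell}\jb x^{-\ell}$. With $\ell=N$ we get $\|\mathcal Sf\|_*<\infty$. With $\ell=N+1$, local elliptic estimates and the Arzel\`a-Ascoli theorem show that $v\mapsto\mathcal S(W^{p-2}v)$ is compact for the norm $\|\cdot\|_*$. Hence
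\[
(v,\lambda)\mapsto\Big(v-\mathcal S\big[(p-1)W^{p-2}v+\textstyle\sum_a\lambda_a\cdot Z(\cdot-a)\big],\ \big(\irt vZ(\cdot-a)\,dx\big)_{a\in X}\Big)
\]
is a compact perturbation of the identity. It is injective by the estimate, and so it is bijective.
\end{proof}

\section{Existence of exponentially many finite energy solutions}\label{sec:main}

We fix $J$ as in \eqref{eq:J}. First we solve the system up to multipliers, that is, we look for a solution of
\begin{equation}\label{eq:proj}
-\Delta u+Vu=u^{p-1}+\Lambda,\qquad V=1-\theta(1-\Phi_u)^2,\qquad\Lambda=\sum_{a\in X}\lambda_a\cdot Z(\cdot-a).
\end{equation}
For an admissible $u$ and any vectors $\lambda_a$, define the {\it force} on the peak at $a$ by
\begin{equation}\label{eq:F}
\bF_a=-\int_{B_1(a)}u\,\n\Lambda\,dx=\big(c_0\,\mathrm{Id}+o(1)\big)\lambda_a.
\end{equation}
To the parameters $d_j$, $s_j$, $t_j$ we associate, respectively, the {\it balances}
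\[
P_j=\sum_{i\le j}\sum_{a\in X_i}\bF_a\cdot\be_3,\qquad R_j=-\bF_{\eta_j^+}\cdot\be_1,\qquad T_j=\bF_{\eta_j^+}\cdot(s_j\be_3-t_j\be_1).
\]
They are the net force across the $j$-th gap, the inward force on a lateral peak, and the torque on that peak about $\xi_j$. The function and the parameters are found together, by a fixed point argument of Poincar\'e-Miranda type.

\begin{proposition}\label{pr:fix}
There are a point of $\mathcal B$, vectors $\lambda_a$ with $|\lambda_a|\le1/D$, and a smooth positive admissible solution $u$ of \eqref{eq:proj}, even in $x_1$ and in $x_2$, with the following property. If a balance is positive, its parameter is at the right end of its interval. If a balance is negative, its parameter is at the left end.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the set of continuous functions $\zeta$ on $\RT$ which are even in $x_1$ and in $x_2$ and satisfy $|\zeta|\le1/D$. It is convex, and closed for locally uniform convergence. Given $\zeta\in\mathcal K$ and a point of $\mathcal B$, put $v=w\zeta$ and $u=W+v$. Then $u$ is admissible, so the corresponding $V$ satisfies \eqref{eq:V}. Let $(\hat v,\lambda)$ solve \eqref{eq:lin} with
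\[
f=(1-V)W+\Big[W^{p-1}-\sum_aU(\cdot-a)^{p-1}\Big]+\Big[u_+^{p-1}-W^{p-1}-(p-1)W^{p-2}v\Big].
\]
We estimate the three terms by \eqref{eq:w}, \eqref{eq:W} and \eqref{eq:V}. The first lies between $0$ and $C\ex^{-2D}\jb\rho^{-1}w$. In $\Omega_a$, the second lies between $0$ and
\[
(p-1)W^{p-2}\big(W-U(\cdot-a)\big)\le CD^{-2}\jb\rho^{-2}w.
\]
The third is bounded in absolute value by $C|v|^{1+\sigma}\le CD^{-1-\sigma}\jb\rho^{-2}w$. Therefore
\[
\|\hat v\|_*+\max_a|\lambda_a|\le CD^{-1-\sigma}\le1/D.
\]
By uniqueness $\hat v$ is even in $x_1$ and $x_2$, so $\hat v/w\in\mathcal K$.

Define a map of $\mathcal K\times\mathcal B$ into itself as follows. Replace $\zeta$ by $\hat v/w$. To each parameter add its balance, computed from $u$ and $\lambda$, and take the nearest point of the interval of that parameter.

For fixed $k$, the functions $\Phi_u$ and $\hat v$ are bounded by $C_k\jb x^{-1}$ and $C_k\jb x^{-N}$, and their Laplacians are uniformly bounded. Hence they range in sets which are relatively compact for locally uniform convergence. If the data converge in $\mathcal K\times\mathcal B$, every limit point of $(\Phi_u,\hat v,\lambda)$ solves the limit equations, whose solution is unique. So the map is continuous and has relatively compact image. By the Schauder-Tychonoff theorem it has a fixed point.

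At the fixed point the statement on the balances holds by construction, and $\hat v=v$ means that $-\Delta u+Vu=u_+^{p-1}+\Lambda$. We have $u>0$ in $\{\rho\le1\}$, and $\Lambda=0$ outside this set. By the weak and strong maximum principles $u>0$ in $\RT$. Then $u$ and $\Phi_u$ are smooth by elliptic regularity.
\end{proof}

From now on we work with this solution. For distinct $a,b\in X$ put
\[
\nu_{ab}=\frac{b-a}{|b-a|},\qquad \alpha_{ab}=A\frac{\ex^{-|a-b|}}{|a-b|},\qquad \beta_{ab}=B\frac{q_aq_b}{|a-b|^2},
\]
where $A=\frac1{4\pi}\big(\irt U^{p-1}\ex^{x_1}dx\big)^2$ and $B=\frac\theta{4\pi\gamma}$.

\begin{proposition}\label{pr:force}
There are vectors $f_{ab}$ such that $\bF_a=\sum_{b\ne a}f_{ab}$, $f_{ba}=-f_{ab}$ and, uniformly over all pairs,
\begin{equation}\label{eq:pair}
f_{ab}=\alpha_{ab}\big(\nu_{ab}+o(1)\big)-\beta_{ab}\big(\nu_{ab}+o(1)\big).
\end{equation}
\end{proposition}

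\begin{proof}
{\it Step 1: the decomposition.} Let
\[
H=u^{p-1}+\theta\Psi^2u+\Lambda,\qquad \Pi=\frac1pu^p+\frac\theta2\Psi^2u^2.
\]
Then $u=G*H$ and
\[
\Lambda\n u=H\n u-\frac\theta\gamma\mu\n\Phi-\n\Pi.
\]
Integrate over $\Omega_a$. The left side gives $\bF_a$. On the right we insert $\n u=\n G*H$ and $\n\Phi=\n\Gamma*\mu$. The integrals over $\Omega_a\times\Omega_a$ converge absolutely and vanish, since $\n G$ and $\n\Gamma$ are odd. The outer normal of the polyhedron $\Omega_a$ on the face $\Omega_a\cap\Omega_b$ is $\nu_{ab}$. Hence $\bF_a=\sum_{b\ne a}f_{ab}$, with
\begin{multline}\label{eq:fab}
f_{ab}=\int_{\Omega_a}\!\int_{\Omega_b}H(x)H(y)\n G(x-y)\,dy\,dx\\
-\frac\theta\gamma\int_{\Omega_a}\!\int_{\Omega_b}\mu(x)\mu(y)\n\Gamma(x-y)\,dy\,dx-\nu_{ab}\int_{\Omega_a\cap\Omega_b}\Pi\,dS.
\end{multline}
This expression is antisymmetric in $a,b$.

{\it Step 2: pointwise bounds.} Fix $2/p<\kappa<\kappa'<1$. By \eqref{eq:w} and \eqref{eq:V} there is a constant $\rho_1\ge1$ such that $V-u^{p-2}\ge\kappa'^2$ in $\{\rho_1<\rho<\ex^D\}$. Since $u\le C\jb\rho^{-40}$, the maximum principle gives in this set
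\[
u\le C\sum_{b\in X}\ex^{-\kappa'|x-b|}+C\ex^{-40D}\le C\ex^{-\kappa\rho}+C\ex^{-40D}.
\]
Using $u\le C\jb\rho^{-40}$ in the rest of the space, we obtain $u\le C\ex^{-\kappa\rho}+C\ex^{-30D}\jb\rho^{-10}$ in $\RT$. By Proposition \ref{pr:charge} we have $\ex^{-30D}\le q_a^2$, and $\Psi\le Cq_a\jb\rho^{1/2}$ in $\Omega_a$. Put $\eps=(p-1)\kappa-1>0$. We can then write $H=H'+H''$ in such a way that, in each $\Omega_a$,
\begin{equation}\label{eq:pt}
|H'|\le C\ex^{-(1+\eps)\rho},\quad |H''|\le\frac{Cq_a^2}{\jb\rho^8},\quad \mu\le\frac{Cq_a}{\jb\rho^8},\quad \Pi\le C\ex^{-p\kappa\rho}+\frac{Cq_a^2}{\jb\rho^8}.
\end{equation}
Moreover $H'(a+\cdot)\to U^{p-1}$ locally uniformly.

{\it Step 3: the asymptotics.} Write $r=|a-b|\ge D$ and $\nu=\nu_{ab}$. By Proposition \ref{pr:charge}(ii), $q_a^2+q_b^2\le Cr^{1/2}q_aq_b$, so
\[
(q_a^2+q_b^2)r^{-4}=o(\beta_{ab}).
\]
The face $\Omega_a\cap\Omega_b$ lies in a plane at distance $r/2$ from $a$, and $p\kappa>2$. So the last term of \eqref{eq:fab} is
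\[
O\big(r\ex^{-p\kappa r/2}+q_a^2r^{-6}\big)=o(\alpha_{ab})+o(\beta_{ab}).
\]
In the first term, the products containing $H''$ contribute at most
\[
C(q_a^2+q_b^2)\irt\irt\frac{|\n G(x-y)|}{\jb{x-a}^8\jb{y-b}^8}\,dy\,dx\le C(q_a^2+q_b^2)r^{-4}=o(\beta_{ab}),
\]
because $r\le C\jb{x-a}\jb{x-y}\jb{y-b}$.

In the two remaining integrals we replace $x,y$ by $a+x$, $b+y$. The kernels are then evaluated at $z=x-y-r\nu$. Locally uniformly in $x,y$,
\[
r\ex^r\,\n G(z)=\frac{\ex^{\nu\cdot(x-y)}}{4\pi}\nu+o(1),\qquad r^2\,\n\Gamma(z)=\frac\nu{4\pi}+o(1).
\]
In the region $|x-y|\le r/2$ these two expressions are bounded by $C\ex^{|x|+|y|}$ and by $C$, respectively. So \eqref{eq:pt} allows us to use dominated convergence there. In the region $|x-y|>r/2$ we use $r-|z|\le|x|+|y|$ and $|x|+|y|>r/2$. The integrand containing $H'H'$, divided by $\alpha_{ab}$, and the integrand containing $\mu\mu$, divided by $\beta_{ab}$, are bounded there by
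\[
Cr\ex^{-\eps r/4}\ex^{-\eps(|x|+|y|)/2}\big(|z|^{-1}+|z|^{-2}\big)\qquad\hbox{and}\qquad Cr^{-2}\jb x^{-4}\jb y^{-4}|z|^{-2}.
\]
By \eqref{eq:conv}, the integrals of both bounds tend to $0$. Thus the two remaining terms of \eqref{eq:fab} equal $\alpha_{ab}(\nu+o(1))$ and $-\beta_{ab}(\nu+o(1))$.
\end{proof}

\begin{proposition}\label{pr:balance}
All the vectors $\lambda_a$ vanish.
\end{proposition}

\begin{proof}
By Proposition \ref{pr:fix}, a balance vanishes if we can show that it would be positive with its parameter at the left end of the interval, and negative with its parameter at the right end. We do this for the $R_j$, then for the $P_j$, and then for the $T_j$.

Put $g_j=Bq_{\xi_j}^2/D^2$. Let $a\in X_j$ and $b\in X_l$ be distinct. By \eqref{eq:geo} and Proposition \ref{pr:charge}(ii),(iii),
\begin{align}
\beta_{ab}&=(1+o(1))\,g_jD^2|a-b|^{-2}&&\hbox{if }|l-j|\le K,\label{eq:near}\\
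\beta_{ab}&\le5g_j|l-j|^{-3/2}&&\hbox{if }l\ne j,\label{eq:far}\\
\alpha_{ab}&=o(\beta_{ab})&&\hbox{if }|a-b|\ge30D.\label{eq:long}
\end{align}
The last case includes all pairs with $|l-j|\ge K$.

{\it Step 1: the distances of the lateral peaks.} Let $j\in J$, $\eta=\eta_j^+$ and
\[
Y_j=\{\eta_j^-\}\cup\{\xi_l:|l-j|<K\}.
\]
By \eqref{eq:J}, all the layers with $0<|l-j|<K$ exist and consist of one point. By \eqref{eq:pair}, \eqref{eq:far} and \eqref{eq:long}, the layers with $|l-j|\ge K$ contribute to $\bF_\eta$ a vector of length at most
\[
60g_j\sum_{h\ge K}h^{-3/2}\le180K^{-1/2}g_j.
\]
We have $|\eta-\xi_j|\le s_j+D/4$, $|\eta-\eta_j^-|=2s_j$, and $|\eta-\xi_l|^2\ge|\eta-\xi_j|^2+D^2/2$ for $l\ne j$. Hence
\begin{equation}\label{eq:nearest}
|\eta-b|\ge|\eta-\xi_j|+cD\qquad\hbox{if }b=\eta_j^-\hbox{ or }b=\xi_l,\ l\ne j,
\end{equation}
and $\alpha_{\eta b}=o(\alpha_{\eta\xi_j})$ for these $b$. By \eqref{eq:near} and the choice of $K$, we conclude that
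\begin{equation}\label{eq:lat}
\bF_\eta=\alpha_{\eta\xi_j}\big(\nu_{\eta\xi_j}+o(1)\big)-g_j\sum_{b\in Y_j}\frac{D^2\nu_{\eta b}}{|\eta-b|^2}+\mathbf r_j,\qquad|\mathbf r_j|\le\eps_0g_j.
\end{equation}
For all $b\in Y_j$ we have $-\nu_{\eta b}\cdot\be_1\ge0$. For $b=\xi_j$ this number is at least $0.9$, and $D^2/|\eta-\xi_j|^2\ge10^{-3}$. Since $\eps_0\le10^{-4}$,
\[
\tfrac12\alpha_{\eta\xi_j}-Cg_j\le R_j\le2\alpha_{\eta\xi_j}-cg_j.
\]
If $s_j=D$, then $\alpha_{\eta\xi_j}\ge\ex^{-2D}$ and $g_j\le\ex^{-6D}$, so $R_j>0$. If $s_j=30D$, then $\alpha_{\eta\xi_j}=o(g_j)$ by \eqref{eq:long}, so $R_j<0$. Therefore
\begin{equation}\label{eq:R}
R_j=0\qquad\hbox{and}\qquad\alpha_{\eta\xi_j}\le Cg_j.
\end{equation}
From \eqref{eq:near}, \eqref{eq:long}, \eqref{eq:nearest}, \eqref{eq:R} and the symmetry in $x_1$ we deduce that
\begin{equation}\label{eq:negl}
\alpha_{ab}=o(\beta_{ab})\quad\hbox{if $a,b$ lie in different layers and are not both axial.}
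\end{equation}

{\it Step 2: the gaps of the chain.} Let $1\le j<n$, and let $\mathcal C_j$ be the set of pairs $(a,b)$ with $a\in X_i$, $b\in X_l$ and $i\le j<l$. By antisymmetry,
\[
P_j=\sum_{(a,b)\in\mathcal C_j}f_{ab}\cdot\be_3.
\]
Put $\alpha_j=A\ex^{-d_j}/d_j$ and $S_j=\sum_{(a,b)\in\mathcal C_j}\beta_{ab}$. Since $z_l-z_i\ge d_j+(l-i-1)D$, the sum of $\alpha_{ab}$ over the axial pairs in $\mathcal C_j$ is $(1+o(1))\alpha_j$. The other $\alpha_{ab}$ are negligible by \eqref{eq:negl}. By \eqref{eq:geo}, $\nu_{ab}\cdot\be_3\ge1/200$ on $\mathcal C_j$. Hence
\begin{equation}\label{eq:Pj}
\tfrac12\alpha_j-2S_j\le P_j\le2\alpha_j-cS_j.
\end{equation}
For $b\in X_l$ with $l>j$, \eqref{eq:geo} gives $\sum_{i\le j}\sum_{a\in X_i}|a-b|^{-2}\le C/|b-\xi_j|$. By Proposition \ref{pr:charge}(iii),(iv) and \eqref{eq:near},
\begin{equation}\label{eq:S}
c\max\{g_j,g_{j+1}\}\le\beta_{\xi_j\xi_{j+1}}\le S_j\le C\ex^{-3D}\sum_{b\ne\xi_j}\frac{q_b}{|b-\xi_j|}\le C\ex^{-3D}.
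\end{equation}
If $d_j=D$, then $S_j=o(\alpha_j)$ and $P_j>0$. If $d_j=30D$, then $\alpha_j=o(S_j)$ by \eqref{eq:long}, and $P_j<0$. Therefore $P_j=0$ for all $j$.

By \eqref{eq:Pj} we now know that $cS_j\le\alpha_j\le CS_j$. For $1<j<n$, the sets $\mathcal C_j$ and $\mathcal C_{j-1}$ differ only by pairs with one point in $X_j$. So \eqref{eq:far} and \eqref{eq:S} give
\[
|S_j-S_{j-1}|\le Cg_j\le C\min\{S_j,S_{j-1}\}.
\]
Thus $c\le\alpha_j/\alpha_{j-1}\le C$, and consequently
\begin{equation}\label{eq:equi}
|d_j-d_{j-1}|\le C.
\end{equation}

{\it Step 3: the heights of the lateral peaks.} Let $j\in J$ and write $s_j=sD$, $t_j=tD$, $d_j=dD$. By \eqref{eq:equi}, $z_{j+h}-z_j=(hd+o(1))D$ for $|h|<K$. Take the scalar product of \eqref{eq:lat} with $s_j\be_3-t_j\be_1$. This vector is orthogonal to $\nu_{\eta\xi_j}$ and has length at most $31D$. By \eqref{eq:R}, the first term of \eqref{eq:lat} contributes $o(g_jD)$. We obtain
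\[
\frac{T_j}{g_jD}=-\frac t{4s^2}-sd\sum_{h=1}^{K-1}h\left[\big(s^2+(hd-t)^2\big)^{-\frac32}-\big(s^2+(hd+t)^2\big)^{-\frac32}\right]+\varrho_j,
\]
where $|\varrho_j|\le31\eps_0+o(1)\le\delta_0/2+o(1)$. Every bracket has the sign of $t$. When $|t|=1/4$, the term with $h=1$ has absolute value at least $\delta_0$ by \eqref{eq:delta}. So $T_j>0$ if $t_j=-D/4$, and $T_j<0$ if $t_j=D/4$. Therefore $T_j=0$.

{\it Step 4: conclusion.} The functions $u$ and $\Lambda$ are even in $x_1$ and $x_2$. Hence $\bF_{\xi_j}$ is parallel to $\be_3$, $\bF_{\eta_j^+}$ is orthogonal to $\be_2$, and $\bF_{\eta_j^-}$ is the mirror image of $\bF_{\eta_j^+}$. From $R_j=T_j=0$ we get $\bF_{\eta_j^\pm}=0$. Then $P_1=\dots=P_{n-1}=0$ gives $\bF_{\xi_j}=0$ for $j<n$. Finally $\bF_{\xi_n}=0$, because $\sum_a\bF_a=0$ by antisymmetry. By \eqref{eq:F}, all the $\lambda_a$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
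For each $J$ as in \eqref{eq:J}, Propositions \ref{pr:fix} and \ref{pr:balance} give a smooth solution $(u,\Phi)$ of \eqref{eq:sys} with $u>0$ and $\Phi=\Gamma*\mu>0$. Since $u$ and $\Delta u$ are $O(|x|^{-N})$, we have $u\in H^2(\RT)$. By \eqref{eq:conv}, $\Phi=O(|x|^{-1})$ and $\n\Phi=O(|x|^{-2})$. Undoing the scaling, we obtain a finite energy solution of \eqref{kgm}.

In the original variables, testing the two equations with $u$ and $\phi$ gives
\[
\mathcal E=\Big(\frac12-\frac1p\Big)\irt u^p\,dx+\frac12\irt(2\omega-e\phi)(\omega-e\phi)u^2\,dx.
\]
The last integral lies between $0$ and $C\sum_aq_a=o(k)$. In the rescaled variables, $\int_{\Omega_a}u^p\,dx\to\irt U^p\,dx$ by dominated convergence. This proves \eqref{eq:en}.

We go back to the rescaled variables and count the maxima. At a local maximum point of $u$ we have $V\le u^{p-2}\le C\jb\rho^{-2}$. By \eqref{eq:V}, this forces $\rho\le C$. For $a\in X$, both $\Psi(a+\cdot)$ and its Laplacian tend to $0$ locally uniformly. By elliptic estimates, $u(a+\cdot)\to U$ in $C^2_{\rm loc}(\RT)$. The only critical point of $U$ is a nondegenerate maximum at the origin. Hence $u$ has exactly one local maximum point $\hat a=a+o(1)$ for each $a\in X$, and no others. By symmetry, the points $\hat\xi_j$ lie on the axis.

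Suppose that the solutions associated with $J$ and $J'$ are congruent. For each of them the axis contains at least $3k/4$ maximum points, while any other line contains at most $k/4+1$. So the isometry preserves the axis, the two values of $n$ agree, and the order of the points $\hat\xi_j$ is preserved or reversed. By \eqref{eq:nearest}, $j\in J$ if and only if $\hat\xi_j$ is the axial maximum point nearest to some maximum point off the axis. It follows that $J'=J$ or $J'=\{n+1-j:j\in J\}$.

The number of pairwise non-congruent solutions is therefore at least
\[
2^{\lfloor k/(2K)\rfloor-1}\ge2^{k/(3K)}
\]
for large $k$. The theorem holds with $c_*=1/(3K)$.
\end{proof}

\begin{remark}
In the limit case $\omega=m$ the behaviour of each of these solutions at infinity can be made precise. Since $u=O(|x|^{-N})$, in the original variables we have
\[
\phi(x)=\frac{|\mathcal Q|}{4\pi|x|}+O(|x|^{-2}),\qquad \frac{\Delta u}u=\frac\ell{|x|}+O(|x|^{-2}),\qquad\ell=\frac{e\omega|\mathcal Q|}{2\pi}.
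\]
The radial functions $h_\pm=r^{-3/4}\exp(-2\sqrt{\ell r}\pm r^{-1/4})$ satisfy
\[
\frac{\Delta h_\pm}{h_\pm}=\frac\ell r\pm\frac{\sqrt\ell}2r^{-7/4}+O(r^{-2}).
\]
By comparison outside a large ball, $u$ lies there between two positive multiples of $|x|^{-3/4}\exp(-2\sqrt{\ell|x|})$. So the potential is of Coulomb type, and the matter field decays at a stretched exponential rate determined by the total charge.
\end{remark}

\end{document}
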